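\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Mass as a finite-time Ricci curvature of the configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Mondal's gap theorem bounds the mass of a bosonic field theory from below by half the infimum of the Bakry--\'Emery Ricci curvature of its vacuum-weighted configuration space. We turn this bound into an equality for the renormalized $\varphi^4$ theories in $1+1$ and $2+1$ dimensions, at every coupling in the massive symmetric phase. The curvature $\kappa(t)$ measured over a Euclidean time $t\ge1$ satisfies $\kappa(t)\le m\le\kappa(t)+K/t$, where $m$ is the exact mass gap and $K$ is independent of the lattice spacing and the volume. We also compute the pointwise bound $\kappa_0=\kappa(0+)$. In $1+1$ dimensions at weak coupling it becomes $m-3\lambda/(4\pi m)+O(\lambda^2/m^3)$ as the cutoffs are removed, so it is positive but not sharp. In $2+1$ dimensions it equals $-\frac{3\lambda}{8\pi}\log(1/a)+O(1)$ at lattice spacing $a$, so the pointwise criterion fails although the theory has a gap.
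\end{abstract}

\maketitle

\noindent The idea that a mass gap reflects the geometry of the space of classical fields goes back to Singer \cite{singer} and Feynman \cite{feynman}. Moncrief, Marini and Maitra \cite{mmm} accounted for the potential energy by weighting this space with the vacuum $\Psi=e^{-S}$. The relevant tensor is then the Bakry--\'Emery curvature $\mathrm{Ric}^{BE}=\mathrm{Ric}+2\Hess S$ \cite{be}, in units with $\hbar=1$. Mondal \cite{mondal1,mondal2} formulated the resulting gap theorem for bosonic fields: if the quantum theory exists and $\mathrm{Ric}^{BE}\ge\Delta>0$, then the mass gap is at least $\Delta/2$. He checked it on free fields and argued heuristically for Yang--Mills theory, where regularization remains an obstacle \cite{nair}. For uniformly convex potentials the hypothesis follows from the work of Brascamp and Lieb \cite{bl}, but mass renormalization makes a quartic potential arbitrarily far from convex. This leaves two questions. Does a renormalized polynomial interaction satisfy the hypothesis? Does curvature determine the mass, or only bound it? We answer both for the $\varphi^4$ theory.

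We work in the Hamiltonian formalism in $d\in\{1,2\}$ space dimensions. Space is the lattice torus $\Lambda=(a\mathbb Z/L\mathbb Z)^d$ with $a\le1\le L$, and $\int_x=a^d\sum_{x\in\Lambda}$. The configuration space $\Phi=\mathbb R^\Lambda$ carries the flat kinetic metric $\|\varphi\|^2=\int_x\varphi^2$, with Laplacian $\Delta_\Phi$. Let $\Delta_a$ be the nearest-neighbour Laplacian on $\Lambda$, and let $C_M$ be the kernel of $(-\partial_t^2-\Delta_a+M^2)^{-1}$ on $\mathbb R\times\Lambda$. For $\lambda>0$ and $\mu\in\mathbb R$ the Hamiltonian, with the usual counterterms, is
\begin{equation}
H=-\frac12\Delta_\Phi+\int_x\Big[-\frac12\varphi\Delta_a\varphi+\frac{\mu+\delta\mu}{2}\varphi^2+\frac\lambda4\varphi^4\Big],\qquad
\delta\mu=-3\lambda C_1(0)+6\lambda^2\int C_1^3 .
\end{equation}
It has a smooth positive normalized ground state $\Psi=e^{-S}$ and a gap $m=m(\lambda,\mu,a,L)>0$. The massive symmetric phase consists of the $(\lambda,\mu)$ for which $m$ stays bounded below as the cutoffs are removed. Mondal's theorem says that $m\ge\kappa_0$, where
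\begin{equation}
\kappa_0=\tfrac12\inf\mathrm{Ric}^{BE}=\inf_{\varphi\in\Phi}\ \inf_{\|v\|=1}\Hess S(\varphi)[v,v].
\end{equation}

Ricci curvature can also be measured over a finite time, following von Renesse and Sturm \cite{vrs} and Ollivier \cite{ollivier}. The Euclidean evolution $P_t=\Psi^{-1}e^{-t(H-E_0)}\Psi$, with $E_0$ the vacuum energy, is the semigroup of the diffusion $d\varphi_t=-\nabla S(\varphi_t)dt+dB_t$. This is the Brownian motion of the weighted manifold $(\Phi,\|\cdot\|,e^{-2S})$. Let $W_\infty(\pi,\pi')$ be the least $r$ for which two probability measures $\pi,\pi'$ can be coupled at distance at most $r$ almost surely. Define
\begin{equation}
\kappa(t)=-\frac1t\log\ \sup_{\varphi\ne\varphi'}\frac{W_\infty\big(P_t(\varphi,\cdot),P_t(\varphi',\cdot)\big)}{\|\varphi-\varphi'\|}.
\end{equation}
This depends only on the weighted geometry, and it tends to $\kappa_0$ as $t\downarrow0$.

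\medskip
\noindent\textbf{Theorem (mass).} \textit{Let $\lambda>0$, $\mu\in\mathbb R$ and $m_0>0$. There is $K=K(\lambda,\mu,m_0)$ such that, for all cutoffs $a\le1\le L$ with $m\ge m_0$ and all $t\ge1$,}
\begin{equation}\label{main}
\kappa_0\le\kappa(t)\le m\le\kappa(t)+\frac Kt .
\end{equation}
\textit{The first two inequalities hold for all cutoffs and all $t>0$.}
\medskip

The first two inequalities are the standard coupling argument \cite{cw,ollivier}. The new statement is the last one. It says that two vacuum diffusions can be coupled at time $t$ within distance $e^Ke^{-mt}\|\varphi-\varphi'\|$, with the exact physical mass in the exponent. Consequently, along any family of cutoffs, $\inf_{a,L}m>0$ \emph{if and only if} $\inf_{a,L}\kappa(t)>0$ for some $t$. In that case $m=\lim_{t\to\infty}\kappa(t)$ uniformly in the cutoffs.

The second theorem shows that the passage to finite times is necessary. Write $\int_k=L^{-d}\sum_k$ for the sum over the Brillouin zone, and put
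\begin{equation}
\omega_k^2=M^2+\frac4{a^2}\sum_{i=1}^d\sin^2\frac{ak_i}2,\qquad I(M)=\int_k\frac1{4\omega_k(\omega_k+M)} .
\end{equation}

\noindent\textbf{Theorem (pointwise curvature).} \textit{The infimum $\kappa_0$ is attained at $\varphi=0$, in the direction of the constant field. Moreover:}

\textit{(i) There are absolute constants $\epsilon_1,c>0$ such that, if $mL\ge3$ and $\lambda m^{d-3}\le\epsilon_1$, then}
\begin{equation}\label{weak}
|\kappa_0-m+3\lambda I(m)|\le c\,(\lambda m^{d-3})^2\,m .
\end{equation}
\textit{For $d=1$ one has $I(m)\le c/m$, and $I(m)\to1/(4\pi m)$ as $a\to0$, $L\to\infty$.}

\textit{(ii) Under the hypotheses of the mass theorem,}
\begin{equation}\label{log}
|\kappa_0|\le K\quad(d=1),\qquad\Big|\kappa_0+\frac{3\lambda}{8\pi}\log\frac1a\Big|\le K\quad(d=2).
\end{equation}
\textit{The upper bounds on $\kappa_0$ need no assumption on $m$.}
\medskip

Thus the weakly coupled $1+1$ dimensional theory satisfies Mondal's hypothesis uniformly in the cutoffs, and his bound misses the mass at first order in $\lambda$. In $2+1$ dimensions the hypothesis fails for every $\lambda>0$ and $\mu$ once $a$ is small. Subtracting a constant from $H$ does not help, since it leaves $\Psi$ unchanged. The massive phase is not empty: we show that it contains all sufficiently large $\mu$, for every $\lambda$.

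The closest rigorous work is that of Bauerschmidt and Dagallier \cite{bd}. They proved a cutoff-independent log-Sobolev inequality for the Euclidean space-time $\varphi^4$ measures. That inequality controls a Langevin dynamics in an auxiliary time, at a rate that is not identified with the mass. We borrow their strategy of combining the Ding--Song--Sun inequality \cite{dss} with the skeleton inequalities of Brydges, Fr\"ohlich and Sokal \cite{bfs1,bfs2}. Our coupling uses Eldan's stochastic localization \cite{eldan}, in the manner of the transport maps of \cite{ms,shenfeld}. The logarithm in (\ref{log}) is a boundary divergence of the kind found in perturbation theory by Symanzik \cite{symanzik}. Boundaries in the three-dimensional Euclidean model are treated rigorously in \cite{gh,bg}. To our knowledge, neither the uniform equality (\ref{main}) nor the non-perturbative evaluation of $\kappa_0$ has appeared before.

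Below, $c$ denotes absolute constants and $K$ denotes constants depending only on $(\lambda,\mu,m_0)$. Both may change from line to line. We begin with the free field.

\section{Massive free scalar field}

\noindent For the free field of mass $M$ one has $S=\frac12(\varphi,\omega\varphi)$. The law $P_t(\varphi,\cdot)$ is Gaussian, with mean $e^{-t\omega}\varphi$ and covariance independent of $\varphi$. Hence $\kappa(t)=\kappa_0=M$ for every $t$.

We record some free estimates, in units where $M=1$ and with $C=C_1$. They hold for $L\ge1$ and every lattice spacing. Let $p_u$ be the kernel of $e^{u(\partial_t^2+\Delta_a)}$, so that $C=\int_0^\infty e^{-u}p_u\,du$. Since $\omega_k^2\ge1+4|k|^2/\pi^2$, comparison of sums with integrals gives
\begin{equation}\label{free}
p_u(t,x)\le c(u^{-1/2}+u^{-3/2})e^{-t^2/4u},\qquad\int_k\omega_k^{-5/2}\le c,\qquad C(t,0)\le c(1+|t|^{-1}).
\end{equation}
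Let $\delta_T$ be the Dirac measure at time $T$. At spatial momentum $k$, the operator $C^{(s)}=(C^{-1}+s\delta_0)^{-1}$ has kernel
\begin{equation}\label{Cs}
C^{(s)}_k(t,t')=\frac1{2\omega_k}\Big(e^{-\omega_k|t-t'|}-\frac s{s+2\omega_k}e^{-\omega_k(|t|+|t'|)}\Big).
\end{equation}
In particular $\int_{\mathbb R}C(2t,0)e^{-2|t|}dt=2I(1)$.

For $d=1$ and $ML\ge1$ we have $I(M)\le c/M$, and the substitution $k=M\sinh\theta$ gives the limit $1/(4\pi M)$. For $d=2$ and $M$ in a compact subset of $(0,\infty)$, the summand of $I(M)$ differs from $\frac14(1+|k|^2)^{-1}$ by $O((1+|k|)^{-3}+a^2)$. Therefore, uniformly in $a\le1\le L$,
\begin{equation}\label{Ilog}
I(M)=\frac1{8\pi}\log\frac1a+O(1)\qquad(d=2).
\end{equation}

\section{Ferromagnetic scalar field}

\noindent We now reduce the geometry to two-point functions. Space-time points are written $X=(t_X,x_X)$, and $\int_X=\int dt\int_x$. Consider the stationary Feynman--Kac measure of $H$, with an extra term $\frac12\int U(dt)\|\varphi_t\|^2$ in the action. Here $U$ is a non-negative constant, which shifts $\mu$, plus finitely many non-negative atoms. Let $G_U$ be the two-point function. We use the following known inequalities.

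\begin{itemize}
\item Griffiths and FKG \cite{simonbook}: $0\le G_{U+V}\le G_U$ for $V\ge0$, and increasing functions of the field are positively correlated.
\item Ding--Song--Sun (\cite{dss}; for $\varphi^4$ see Sec.~2 of \cite{bd}): after adding to the action any linear source, of any signs,
\begin{equation}\label{DSS}
0\le\Cov(\varphi_X,\varphi_Y)\le G_U(X,Y).
\end{equation}
\item The first two skeleton inequalities \cite{bfs1}, with three coinciding points. Define $R_U$ by
\begin{equation}\label{skel}
\lambda\langle\varphi_X\varphi_W^3\rangle_U=3\lambda G_U(W,W)G_U(X,W)-6\lambda^2\int_ZG_U(X,Z)G_U(Z,W)^3+R_U(X,W).
\end{equation}
Then $0\le R_U(X,W)\le54\lambda^3\int_ZG_U(X,Z)Q_U(Z,W)$, where
\[
Q_U(Z,W)=G_U(Z,W)\int_{Y}G_U(Z,Y)^2G_U(Y,W)^2 .
\]
\end{itemize}
These are theorems about finite $\varphi^4$ ferromagnets with site-dependent masses. At fixed $a,L$ our measure is a limit of such systems: discretize time on a circle, remove the time step, and let the circle grow \cite{simonbook}. Moments converge, and the gap at fixed cutoffs supplies the exponential decay needed to pass to the limit in time integrals.

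Write $G(X-Y)$ for the two-point function at $U=0$, and $G_s$ for $G_{s\delta_0}$. Put
\begin{equation}
g_s(t)=\int_xG_s(0,(t,x)),\qquad\chi_s=g_s(0),\qquad\beta_s=\tfrac12(\chi_s^{-1}-s),\qquad\gamma_{r,s}(T)=\int_xG_{r\delta_0+s\delta_T}(0,(T,x)).
\end{equation}
Let $\mathbf e$ be the constant field of unit norm, and $\bar\varphi=(\mathbf e,\varphi)$. Part (a) of the next lemma is an inequality of Simon--Lieb type \cite{lieb}, and the argument for (c) is Simon's \cite{simon}.

\medskip
\noindent\textbf{Lemma 1.} \textit{(a) For $V\ge0$, pointwise as kernels, $G_U\le G_{U+V}+G_{U+V}VG_U$.}

\textit{(b) $0\le G(X-Y)-G_s(X,Y)\le G(|t_X|+|t_Y|,x_X-x_Y)$.}

\textit{(c) $g_0(t)=\int e^{-E|t|}(2E)^{-1}\rho(dE)$ for a probability measure $\rho$ with $\min\operatorname{supp}\rho=m$. In particular $m$ is non-decreasing in $\mu$.}

\textit{(d) $\kappa_0=\Hess S(0)[\mathbf e,\mathbf e]=\lim_{s\to\infty}\frac12(s-s^2\chi_s)=\lim_{s\to\infty}\beta_s$, and $s\chi_s\to1$.}

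\smallskip
\noindent\textit{Proof.} (a) It suffices to treat a finite ferromagnet. Let $\xi=V\varphi+V^{1/2}\eta$, with $\eta$ an independent standard Gaussian vector. Given $\xi$, the field has extra mass $U+V$ and source $\xi$. Let $A(\xi)$ be its mean. Then
\[
G_U(X,Y)=\E\Cov(\varphi_X,\varphi_Y|\xi)+\E[F(\varphi)\varphi_Y],\qquad F(\varphi)=\E_\eta A_X(V\varphi+V^{1/2}\eta).
\]
By (\ref{DSS}) the first term is at most $G_{U+V}(X,Y)$, and the function $(G_{U+V}V\varphi)_X-F(\varphi)$ is increasing. By FKG its correlation with $\varphi_Y$ is non-negative, which bounds the second term.

(b) Take $U=0$ and $V=r\delta_0$ with $r\ge s$ in the same construction. Then $\E\Cov(\varphi_X,\varphi_Y|\xi)\le G_s(X,Y)$. As $r\to\infty$, martingale convergence gives $\E\Cov(\varphi_X,\varphi_Y|\varphi_0)\le G_s(X,Y)$. By reversibility, $\E[\varphi_X|\varphi_0]$ is $P_{|t_X|}$ applied to the coordinate $\varphi(x_X)$. The left side therefore equals $G(X-Y)-G(|t_X|+|t_Y|,x_X-x_Y)$.

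(c) We have $g_0(t)=\langle\bar\varphi_0\bar\varphi_t\rangle$. The spectral theorem and $[\bar\varphi,[H,\bar\varphi]]=1$ give the representation, with $\rho$ supported in $[m,\infty)$. If $f$ is Lipschitz, then $b\bar\varphi\pm f$ are increasing for large $b$. FKG then gives $\Cov(f(\varphi_0),f(\varphi_t))\le b^2g_0(t)$. Lipschitz functions are dense, so $H-E_0$ has no positive spectrum below $\min\operatorname{supp}\rho$. Monotonicity in $\mu$ follows from Griffiths' inequality.

(d) Let $e^{-2S_s}$ be the convolution of $\Psi^2$ with the Gaussian of covariance $s^{-1}$. Then $2\Hess S_s(\varphi)=s-s^2\Cov(\varphi_0,\varphi_0)$, where the covariance is taken with the weight $e^{-s\|\varphi_0-\varphi\|^2/2}$. By (\ref{DSS}) and the Schur test, its operator norm is at most $\chi_s$. Equality holds at $\varphi=0$ in the direction $\mathbf e$. So
\[
2\Hess S_s(\varphi)\ge s-s^2\chi_s=2\Hess S_s(0)[\mathbf e,\mathbf e].
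\]
Since $\Psi$ is smooth and positive, $S_s\to S$ locally in $C^2$. This proves the first two equalities. The limit is finite, so $s\chi_s\to1$. Finally $2\beta_s=(s-s^2\chi_s)/(s\chi_s)$. \done

We can now prove the first two inequalities in (\ref{main}). Two solutions of $d\varphi=-\nabla S\,dt+dB$ with the same noise obey $\frac d{dt}\|\varphi-\varphi'\|^2\le-2\kappa_0\|\varphi-\varphi'\|^2$. Hence $\kappa_0\le\kappa(t)$. For Lipschitz $f$, iteration gives $\operatorname{Lip}(P_{nt}f)\le e^{-nt\kappa(t)}\operatorname{Lip}f$. The vacuum variance of $P_{nt}f$ is then $O(e^{-2nt\kappa(t)})$, and density gives $\kappa(t)\le m$.

To see that $\kappa(0+)=\kappa_0$, use the pointwise expansion $P_t\bar\varphi=\bar\varphi-t\,\partial_{\mathbf e}S+o(t)$. Comparing the means started from $\theta\mathbf e$ and from $0$, and then letting $\theta\to0$, gives $\limsup_{t\downarrow0}\kappa(t)\le\kappa_0$.

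The last inequality in (\ref{main}) will come from the following coupling.

\medskip
\noindent\textbf{Lemma 2.} \textit{Fix $T>0$. Suppose that}
\begin{equation}\label{crit}
\int_0^\infty\Big(\chi_s-\frac1{1+s}\Big)_+ds\le K_1,\qquad\gamma_{r,s}(T)\le\frac{K_2}{(1+r)(1+s)}\quad\text{for all }r,s\ge0.
\end{equation}
\textit{Then $W_\infty(P_T(\varphi,\cdot),P_T(\varphi',\cdot))\le K_2e^{K_1}\|\varphi-\varphi'\|$.}

\smallskip
\noindent\textit{Proof.} Let $\pi_{r,\varphi}$ be the law of $\varphi_T$ under the weight $e^{-r\|\varphi_0-\varphi\|^2/2}$. Let $A_s(y,\varphi)$ be the mean of $\varphi_T$ after inserting the further weight $e^{(y,\varphi_T)-s\|\varphi_T\|^2/2}$. The derivatives of $A_s$ are covariances. By (\ref{DSS}), Griffiths' inequality and the Schur test,
\[
\|\partial_yA_s\|\le\chi_s,\qquad\|\partial_\varphi A_s\|\le r\gamma_{r,s}(T)\le\frac{K_2}{1+s}.
\]
Let $\psi$ have law $\pi_{r,\varphi}$, and let $B$ be an independent Brownian motion on $\Phi$. By Bayes' rule and the innovation theorem, $Y_s=s\psi+B_s$ solves $dY_s=A_s(Y_s,\varphi)ds+d\tilde B_s$, $Y_0=0$, for a Brownian motion $\tilde B$. The drift is globally Lipschitz, so solutions are strong and unique. Thus for any driving Brownian motion, $Y_s/s$ converges almost surely to a variable with law $\pi_{r,\varphi}$.

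Solve the equations for $\varphi$ and $\varphi'$ with the same noise. Gronwall's inequality gives
\[
\|Y_s-Y_s'\|\le\|\varphi-\varphi'\|\int_0^s\frac{K_2}{1+u}\,e^{K_1}\frac{1+s}{1+u}\,du\le(1+s)K_2e^{K_1}\|\varphi-\varphi'\| .
\]
Dividing by $s$ and letting $s\to\infty$ bounds $W_\infty(\pi_{r,\varphi},\pi_{r,\varphi'})$. As $r\to\infty$, $\pi_{r,\varphi}\to P_T(\varphi,\cdot)$ weakly, and $W_\infty$ is weakly lower semicontinuous. \done

\section{Weakly coupled $\varphi^4$ theory}

\noindent The main device is to keep the sunset diagram inside the inverse propagator. There it acts as the generator of a jump process, so the maximum principle remains available. Define the real number $M^2$ and the operator $\mathcal L$ by
\begin{align}
M^2&=\mu+\delta\mu+3\lambda G(0)-\int J,\qquad J=6\lambda^2G^3,\label{Mdef}\\
\mathcal Lf(W)&=(-\partial_t^2-\Delta_a+M^2)f(W)+\int_ZJ(Z)\,[f(W)-f(W-Z)].
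\end{align}
Inserting (\ref{skel}) into the Schwinger--Dyson equation gives, in the variable $W$,
\begin{equation}\label{SD}
(\mathcal L+s\delta_0)G_s(X,W)=\delta(X-W)+3\lambda D_s(t_W)G_s(X,W)-N_s(X,W),
\end{equation}
where
\begin{align*}
D_s(t_W)&=G(0)-G_s(W,W)\ge0,\\
N_s(X,W)&=R_{s\delta_0}(X,W)+6\lambda^2\int_ZG_s(X,Z)\big[G(Z-W)^3-G_s(Z,W)^3\big]\ge0 .
\end{align*}

\noindent\textbf{Proposition 3.} \textit{There is an absolute $\epsilon_0>0$ with the following property. If $M^2>0$, $ML\ge1$ and $\epsilon=\lambda M^{d-3}\le\epsilon_0$, then}
\begin{gather}
|m-M|\le c\epsilon^2M\le M/4,\qquad\|G-C_M\|_\infty\le c\epsilon^2M^{d-1},\qquad\|G\|_2^2\le cM^{d-3},\label{P1}\\
g_s(t)\le\frac{c\,e^{-M|t|/2}}{M+s},\qquad\int_0^\infty\Big(\chi_s-\frac1{M+s}\Big)_+ds\le1,\label{P2}\\
|\kappa_0-M+3\lambda I(M)|\le c\epsilon^2M.\label{P3}
\end{gather}

\noindent\textit{Proof.} Rescale lengths so that $M=1$. Then $L\ge1$ and $\lambda=\epsilon$ is small. We use no restriction on $a$.

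\smallskip
\noindent\textit{Step 1: the bulk two-point function.} At fixed cutoffs $J$ is even and decays exponentially. Hence $\Gamma=\mathcal L^{-1}=\int_0^\infty e^{-u}q_u\,du$, where $q_u$ is $p_u$ convolved with the compound Poisson law of jump measure $uJ$. Write $R,Q$ for $R_U,Q_U$ at $U=0$. Equation (\ref{SD}) at $s=0$ reads
\begin{equation}\label{GG}
G=\Gamma-\Gamma*R,\qquad0\le R\le54\lambda^3G*Q.
\end{equation}
Thus $0\le G\le\Gamma$. Since $\|q_u\|_1=1$ and $\|q_u\|_\infty\le\|p_u\|_\infty$, (\ref{free}) gives $\|\Gamma\|_q\le c$ for $1\le q\le5/2$. By Young's inequality, $\|Q\|_1\le\|G\|_{5/2}^5\le c$. For any weight $w\ge0$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(\int wG^3\Big)^{1/3}\le c\int_0^\infty e^{-u}(1+u^{-1})\Big(\int wq_u\Big)^{1/3}du .
\end{equation}
We apply this to three weights.

First take $w=|Z|^2$, where $|Z|$ is the distance to the origin in $\mathbb R\times\Lambda$. With $\sigma=\int wJ<\infty$ we have $\int wq_u\le u(c+\sigma)$. Hence $\sigma\le c\lambda^2(c+\sigma)$, and so $\sigma\le1$.

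Next take $w=|Z|^{1/4}$. Jensen's inequality gives $\int wq_u\le cu^{1/8}$, so $\int|Z|^{1/4}G^3\le c$.

Finally take $w=\cosh\alpha t-1$, and put $b(\alpha)=\int wJ$. Then $\int wq_u=e^{u(\alpha^2+b(\alpha))}-1$. If $\alpha\le1$ and $b(\alpha)\le1$, then (\ref{mink}) gives $\int wG^3\le c$, and so $b(\alpha)\le c\lambda^2$. Because $G(t,x)\le a^{-d}g_0(t)$, the function $b$ is continuous on $[0,3m)$, and $b(0)=0$. Therefore $b(\alpha)\le c\lambda^2$ whenever $\alpha\le1$ and $\alpha<3m$. It follows that
\[
\int G\cosh\alpha t\le(1-\alpha^2-b(\alpha))^{-1}<\infty\qquad\text{for }0\le\alpha<\min(3m,1-c\lambda^2).
\]
By Lemma 1(c) every such $\alpha$ is at most $m$. Hence $m\ge1-c\lambda^2$, and the bound on $b$ holds at $\alpha=1$. Altogether,
\begin{equation}\label{mom}
\int G^3\big(|Z|^{1/4}+\varpi(t)\big)\le c,\qquad\varpi(t)=|t|^{1/4}e^{|t|}.
\end{equation}

Lemma 1(c) and (\ref{GG}) give $m^{-2}\ge\int G\ge1-c\lambda^3$. They complete the estimate of $m$. By (\ref{mom}), the Fourier symbol of the jump term of $\mathcal L$ lies between $0$ and $c\lambda^2|p|^{1/4}$. Therefore
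\[
\|\Gamma-C\|_\infty\le c\lambda^2\int_k\int dp_0\,\frac{|p|^{1/4}}{(p_0^2+\omega_k^2)^2}\le c\lambda^2,\qquad\|\Gamma-G\|_\infty\le54\lambda^3\|\Gamma\|_2\|G\|_2\|Q\|_1\le c\lambda^3 .
\]
This proves (\ref{P1}). Together with Lemma 1(b), it gives
\begin{equation}\label{D}
D_s(t)\le C(2t,0)+c\lambda^2\le c(1+|t|^{-1}).
\end{equation}

\smallskip
\noindent\textit{Step 2: a barrier.} Put $h_s=g_s/\chi_s$, $j(t)=\int_xJ(t,x)$ and $\mathcal Jf(t)=\int j(t')[f(t)-f(t-t')]dt'$. Summing (\ref{SD}) over space at $X=0$ gives
\begin{equation}\label{h}
\mathcal Bh_s=2\beta_s\delta_0-n_s,\qquad\mathcal B=-\partial_t^2+1+\mathcal J-3\lambda D_s,\qquad h_s(0)=1,
\end{equation}
where $n_s(t)=\chi_s^{-1}\int_xN_s(0,(t,x))\ge0$ is continuous. In particular $h_s$ is $C^2$ away from $0$. Define
\[
\zeta=e^{-|t|},\qquad v=e^{-|t|/2}-e^{-|t|}+|t|^{1/2}e^{-|t|},\qquad\ell=(1+|t|^{-1})e^{-|t|/2}.
\]
For $t\ne0$ we have $-\zeta''+\zeta=0$ and
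\[
-v''+v=\tfrac34e^{-|t|/2}+\big(\tfrac14|t|^{-3/2}+|t|^{-1/2}\big)e^{-|t|}\ge\ell/c.
\]
Both $f=\zeta$ and $f=v$ satisfy $|f(t)-f(t-t')|\le ce^{-|t|/2}\varpi(t')$. So (\ref{mom}) gives $|\mathcal Jf|\le c\lambda^2e^{-|t|/2}$, and (\ref{D}) gives $D_sf\le c\ell$. Put $w=\zeta+A\lambda v$. For a large absolute constant $A$, and then small $\lambda$,
\[
\mathcal Bw\ge\lambda\big[A/c-c(1+A\lambda)\big]\ell>0\qquad(t\ne0).
\]
The ratio $h_s/w$ equals $1$ at $0$, and it vanishes at infinity because $m>1/2$. Suppose it had a maximum $\theta>1$, at $t_0\ne0$. Then $\theta w-h_s$ is non-negative and vanishes at $t_0$, so $\mathcal B(\theta w-h_s)(t_0)\le0$. This contradicts $\mathcal Bw>0\ge\mathcal Bh_s$. Hence
\begin{equation}\label{bar}
h_s\le\zeta+A\lambda v\le ce^{-|t|/2}.
\end{equation}

\smallskip
\noindent\textit{Step 3: a formula for $\beta_s$.} We claim that $\int n_s\le c\lambda^2$. The term $R_{s\delta_0}$ contributes at most $54\lambda^3\|Q\|_1\int h_s$. For the other term use $G^3-G_s^3\le3G^2(G-G_s)$, Lemma 1(b) and $h_s\le c$. Its contribution is at most $c\lambda^2$ times
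\[
\int_x\int du\,G(u,x)^2\int dt\,G(|t|+|t+u|,x)\le\int_x\int du\,|u|G(u,x)^3+\int_x\Big(\int G(u,x)^2du\Big)\Big(\int G(u,x)\,du\Big).
\]
The functions $\varpi^{-2}$ and $\varpi^{-1/2}$ are integrable. H\"older's inequality in $u$ therefore bounds the right side by $c\int\varpi G^3\le c$, which proves the claim.

Now pair (\ref{h}) with $\zeta$. Since $-\zeta''+\zeta=2\delta_0$ and $|\int h_s\mathcal J\zeta|\le c\lambda^2$, we obtain
\begin{equation}\label{beta}
\Big|\beta_s-1+\frac{3\lambda}2\int D_sh_s\zeta\,dt\Big|\le c\lambda^2\qquad(s\ge0).
\end{equation}
Lemma 1(a) gives $D_s(t)\le s\int_xG(t,x)^2$. By H\"older's inequality,
\[
\int_{-\tau}^\tau D_s\,dt\le s(2\tau\chi_0)^{1/3}\|G\|_{5/2}^{5/3}\le cs\tau^{1/3}.
\]
Take $\tau=(1+s)^{-3}$ and use (\ref{D}) for $|t|>\tau$. Then (\ref{beta}) yields $\chi_s^{-1}\ge s+2-c\lambda\log(2+s)$. For small $\lambda$ this implies
\[
\chi_s\le\frac2{1+s},\qquad\chi_s-\frac1{1+s}\le\frac{c\lambda\log(2+s)}{(1+s)^2}.
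\]
With (\ref{bar}), this proves (\ref{P2}).

\smallskip
\noindent\textit{Step 4: the limit $s\to\infty$.} Write $I=I(1)$. By (\ref{beta}) and Lemma 1(d), it remains to show that all limit points of $\int D_sh_s\zeta$ are within $c\lambda$ of $2I$. The upper bound follows from (\ref{D}) and (\ref{bar}), because $(1+|t|^{-1})v$ is integrable.

For the lower bound, Lemma 1(a) gives $g_0\le(1+s\chi_0)g_s$. Since $s\chi_s\to1$,
\[
\liminf_{s\to\infty}h_s(t)\ge g_0(t)/\chi_0\ge e^{-\beta_0|t|}\ge(1-c\lambda^2|t|)\zeta(t).
\]
The middle step is Jensen's inequality for the probability measure $\rho(dE)/(2E\chi_0)$, whose mean is $\beta_0$. The last step is (\ref{beta}) at $s=0$. The functions $D_s$ increase to a limit $D\le G(0)$ that obeys (\ref{D}). By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{s\to\infty}\int D_sh_s\zeta\ge\int D\zeta^2-c\lambda^2 .
\end{equation}

To bound $D$ from below, let $\Gamma_s=(\mathcal L+s\delta_0)^{-1}$. The Feynman--Kac formula gives $0\le\Gamma_s\le\Gamma$ pointwise. Comparison of quadratic forms gives $\Gamma_s\le C^{(s)}$ as operators. Applying $\Gamma_s$ to (\ref{SD}) therefore yields
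\begin{equation}\label{diag}
G_s(X,X)\le C^{(s)}(X,X)+3\lambda F_s(t_X),\qquad F_s(t_X)=\int_W\Gamma_s(X,W)D(t_W)G(W-X).
\end{equation}
The region $|t_W|\ge1$ contributes at most $c\|\Gamma\|_2\|G\|_2\le c$ to $F_s$. At spatial momentum $k$ the norm of $\Gamma_s$ is at most $\omega_k^{-2}$, so there $\Gamma_s^2\le\omega_k^{-2}C^{(s)}$. By (\ref{Cs}) and (\ref{free}),
\[
\limsup_{s\to\infty}\|\Gamma_s(\cdot,W)\|_2^2\le\int_k\frac{1-e^{-2\omega_k|t_W|}}{2\omega_k^3}\le c|t_W|^{1/2}.
\]
For the region $|t_W|<1$ we use spatial translation invariance to integrate over $X$ first, and apply the Cauchy--Schwarz inequality. This gives
\[
\limsup_{s\to\infty}\int F_s\zeta^2\,dt\le c+c\int_{-1}^1D(t)|t|^{1/4}dt\le c .
\]
Finally, $C^{(s)}(X,X)\to C(0)-C(2t_X,0)$ and $G(0)\ge C(0)-c\lambda^2$. Thus (\ref{diag}) gives $\int D\zeta^2\ge2I-c\lambda$. With (\ref{fatou}), this proves (\ref{P3}). \done

At fixed cutoffs, $M^2$ is continuous in $\mu$ by Lemma 1(a). It tends to $+\infty$ with $\mu$, because $G$ decreases in $\mu$. So every value larger than $M(\mu)^2$ is attained at some $\mu'>\mu$.

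\medskip
\noindent\textit{Proof of (\ref{weak}).} Take $\epsilon_1=\epsilon_0/9$, so that Proposition 3 applies whenever $M\ge m/3$. If $M(\mu)^2<m^2/9$, choose $\mu'>\mu$ with $M(\mu')=m/3$. Then $m\le m(\mu')\le2m/3$, which is impossible. Hence (\ref{P1}) and (\ref{P3}) hold at $\mu$. Since $|I'|\le cM^{d-3}$ between $M$ and $m$, we may replace $M$ by $m$ in (\ref{P3}). \done

\section{$\varphi^4$ theory at arbitrary coupling}

\noindent We compare the given theory with a heavier one. The first point is that a cutoff-independent shift of $\mu$ reaches the weakly coupled regime.

\medskip
\noindent\textbf{Lemma 4.} \textit{There is $\mu_*=\mu_*(\lambda)\ge2$ such that, for $\mu\ge\mu_*$ and all $a\le1\le L$, Proposition 3 applies and $\mu/2\le M^2\le2\mu$.}

\smallskip
\noindent\textit{Proof.} Suppose that $M\ge M_0$, where $M_0\ge\max(1,\lambda/\epsilon_0)$. Then Proposition 3 applies. Also $\|C_1-C_M\|_\infty\le\int_1^M2M'\|C_{M'}\|_2^2\,dM'\le cM$. So (\ref{P1}) gives $\|G-C_1\|_\infty\le cM$ and $\|G\|_2\le c$. By (\ref{Mdef}),
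\[
|M^2-\mu|\le3\lambda|G(0)-C_1(0)|+6\lambda^2\int|G^3-C_1^3|\le c(\lambda+\lambda^2)M\le M^2/2,
\]
provided $M_0=M_0(\lambda)$ is large enough. Put $\mu_*=2M_0^2$. If $\mu\ge\mu_*$ and $M(\mu)^2<M_0^2$, then some $\mu'>\mu$ has $M(\mu')=M_0$. The last display would give $\mu'\le\frac32M_0^2$, a contradiction. Hence $M(\mu)\ge M_0$, and the display proves the lemma. \done

By (\ref{P1}), all $\mu\ge\mu_*$ lie in the massive phase.

\medskip
\noindent\textit{Proof of the mass theorem.} We indicate the mass parameter by a superscript, and $m$ always means $m(\mu)$. Put
\[
\mu_0=\max(\mu,\mu_*),\qquad\mu_1=1200\mu_0,\qquad\nu=\mu_1-\mu .
\]
These depend only on $(\lambda,\mu)$. Monotonicity, Lemma 4 and (\ref{P1}) give $m\le3\sqrt{\mu_0}$. Hence, for every $\mu'\ge\mu_1$,
\begin{equation}\label{heavy}
M(\mu')\ge\sqrt{\mu'/2}\ge\max(1,8m),\qquad g_s^{\mu'}(t)\le\frac{c\,e^{-M(\mu')|t|/2}}{1+s}.
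\end{equation}

We first treat one time slice. Apply Lemma 1(a) with $V=\nu$, and use $G_s^\mu\le G^\mu$ and $g_0^\mu(t)\le e^{-m|t|}/(2m)$. This gives
\begin{equation}\label{one}
g_s^\mu(t)\le g_s^{\mu_1}(t)+\nu\,(g_s^{\mu_1}*g_0^\mu)(t)\le\frac{Ke^{-m|t|}}{1+s}.
\end{equation}
Here the heavy theory supplies the factor $(1+s)^{-1}$, and the original theory supplies the exact rate $m$. A second application of Lemma 1(a) gives
\begin{equation}\label{chi}
0\le\chi_s^\mu-\chi_s^{\mu_1}\le\nu\int g_s^{\mu_1}g_s^\mu\,dt\le\frac K{(1+s)^2}.
\end{equation}
With (\ref{P2}) and $M(\mu_1)\ge1$, this proves the first condition in (\ref{crit}) with $K_1=K$.

Now let $U=r\delta_0+s\delta_T$ with $T\ge1$. By Lemma 1(a), $G_U^{\mu'}$ is locally Lipschitz in $\mu'$, and $-\partial_{\mu'}G_U^{\mu'}\le G_U^{\mu'}G_U^{\mu'}$. It tends to zero as $\mu'\to\infty$, by (\ref{P2}). Griffiths' inequality lets us drop the atom at $T$ from the first factor and the atom at $0$ from the second. Using (\ref{heavy}),
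\[
\gamma_{r,s}^{\mu_1}(T)\le\int_{\mu_1}^\infty(g_r^{\mu'}*g_s^{\mu'})(T)\,d\mu'\le\frac c{(1+r)(1+s)}\int_{\mu_1}^\infty e^{-M(\mu')T/4}d\mu'\le\frac{c\,e^{-mT}}{(1+r)(1+s)}.
\]
The last step uses $M(\mu')T/4\ge mT+\frac18\sqrt{\mu'/2}$. One more application of Lemma 1(a), with (\ref{heavy}) and (\ref{one}), gives
\[
\gamma_{r,s}^\mu(T)\le\gamma_{r,s}^{\mu_1}(T)+\nu\,(g_r^{\mu_1}*g_s^\mu)(T)\le\frac{Ke^{-mT}}{(1+r)(1+s)}.
\]
This is the second condition in (\ref{crit}), with $K_2=Ke^{-mT}$. Lemma 2 yields $e^{-T\kappa(T)}\le e^Ke^{-mT}$, which is the last inequality in (\ref{main}). \done

\noindent\textit{Proof of (\ref{log}).} By Lemma 1(d) and (\ref{chi}),
\[
\kappa_0(\mu_1)-K\le\kappa_0(\mu)\le\kappa_0(\mu_1).
\]
The right inequality uses only Griffiths' inequality, so it needs no lower bound on $m$. By Lemma 4, $M(\mu_1)$ lies in a compact interval determined by $(\lambda,\mu)$. Hence (\ref{P3}) gives $\kappa_0(\mu_1)=-3\lambda I(M(\mu_1))+O(1)$. The sum $I$ is bounded for $d=1$ and is given by (\ref{Ilog}) for $d=2$. Together with Lemma 1(d) and (\ref{weak}), this completes the proof of the pointwise curvature theorem. \done

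\section{Three space dimensions and gauge fields}

\noindent For $d=3$ the mass theorem holds at fixed lattice spacing, uniformly in the volume. To see this, use $\sqrt a\,\varphi$ as the field and sum over the third coordinate with counting measure. The model is then a $d=2$ theory with coupling $\lambda/a$ and a ferromagnetically coupled internal label. The third momentum is averaged over and only increases $\omega_k$, so (\ref{free}) still holds. The same proof gives (\ref{main}) with $K=K(\lambda/a,\mu,m_0)$. We claim no uniformity in $a$ in this case.

The proof of $\kappa(t)\le m$ uses no correlation inequality, and it applies equally to lattice gauge Hamiltonians. Our converse relies on (\ref{DSS}), and we do not prove it for gauge fields. The scalar results do show that a failure of pointwise positivity would not by itself rule out a gap. In $2+1$ dimensions the infimum of the Bakry--\'Emery curvature tends to $-\infty$ as the lattice spacing is removed, while the finite-time curvature of the same weighted space determines the mass exactly.

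\end{document}
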